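\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
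\newcommand{\poly}{\mathrm{poly}}

\title[Tropical homotopies in time polynomial in the root count]
{Constructing tropical homotopies\\ in time polynomial in the root count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the cost of constructing the tropical homotopies of Helminck,
Henriksson and Ren in terms of the number of paths they track. For a class of
vertically parametrized systems that we call open, the construction takes
deterministic time polynomial in the input size and quadratic in the generic
root count, which can be exponentially smaller than the mixed volume. The class
can be recognized in polynomial time. It contains the steady state equations of
every reversible reaction network and of the WNT pathway. For an arbitrary
generically consistent vertical system, we prove the same bound in expectation,
with the root count replaced by the largest one obtainable by adding a single
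term.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy continuation solves a polynomial system by following paths that begin
at the solutions of a simpler one. For a generic member of a parametrized
system $F$, the least possible number of paths is the generic root count
$\ell(F)$. If all coefficients vary independently, then $\ell(F)$ is a mixed
volume, and the polyhedral homotopies of Huber and Sturmfels \cite{HS95} attain
it. In applications the coefficients are often dependent, and $\ell(F)$ can be
much smaller.

Helminck, Henriksson and Ren \cite[Algorithm 3.1]{HHR24} construct homotopies
with exactly $\ell(F)$ paths from tropical data. For \emph{vertically
parametrized} systems, in which each parameter multiplies a single monomial,
they prove that the start systems are binomial, and they find the data by
intersecting a tropical linear space with a tropical binomial variety
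\cite[Section 4]{HHR24}. The linear space can be far larger than the answer. In
their study of the WNT pathway it has $78\,983$ maximal cells, while the system
has nine solutions. Speeding up this step is the first of the two challenges
with which their paper ends.

Feliu et al.\ \cite{FHHRST26} have since simplified the intersection, and they
reduce it to a mixed volume when the underlying matroid is cotransversal.
Daisey and Ren \cite{DR24} and Esterov, Mohr and Mukhina \cite{EMM26} avoid
listing the tropical linear space by extending the mixed cell algorithms of
Jensen \cite{Jen16} and Malajovich \cite{Mal17}, and \cite{EMM26} reports good
practical performance. To our knowledge, none of these methods for vertical
systems is known to run in time polynomial in $\ell(F)$ and the input size. The
difficulty is that a tropical deformation may pass through many more cells than
it returns.

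In this paper, we prove such a bound for a large class of vertical systems, and
two weaker bounds for the remaining ones.

\subsection*{Contents of the paper and links to the existing literature}
Section~\ref{sec:background} fixes notation and reduces the construction of
the homotopies to the computation of a finite set $T_v(F)$. We write $\poly$
for a polynomial in the binary length of the input.

Section~\ref{sec:curves} studies the tropical curve obtained by freeing one
parameter, and bounds its number of edges by its degree. Walking along tropical
curves is the method of \cite{Mal17}, and chains of flats are used for a similar
purpose in \cite{DR24}. Related bounds on the number of vertices of a tropical
curve are due to Yu \cite{Yu14}.

Section~\ref{sec:open} contains the main result. We call $F$ \emph{open} if,
after a linear change of its equations, the family includes all binomial
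systems on some supports with linearly independent directions. The other terms
of $F$, and the dependencies among their coefficients, are arbitrary. We prove:
\begin{enumerate}
\item If $F$ is open, its tropical homotopies can be constructed
deterministically in time $\poly\cdot\ell(F)^2$ (Corollary~\ref{cor:open}).
\item If $F$ has $m$ terms and suitable binomials exist in all but $k$
equations, the cost grows by a factor $(3m)^{2k}$. One may also add missing
binomials and pay for the larger root count (Theorem~\ref{thm:main}).
\end{enumerate}
As in Jensen's regeneration \cite{Jen16}, we introduce the equations one at a
time. The point is that they can be ordered so that every curve we meet has
degree at most twice the root count, and that such an order can be found before
the system is solved. The proof treats root counts as intersection numbers,
following Kaveh and Khovanskii \cite{KK12}, and uses the simplest reverse
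Khovanskii--Teissier inequality; see \cite{LX17} for the general form.

Section~\ref{sec:arbitrary} treats vertical systems with $\ell(F)>0$ and no
further hypothesis:
\begin{enumerate}\setcounter{enumi}{2}
\item The homotopies can be constructed in expected time
$\poly\cdot\ell^+(F)^2$, where $\ell^+(F)$ is the largest generic root count
among certain one-term extensions of $F$ (Theorem~\ref{thm:arbitrary}).
\end{enumerate}

Section~\ref{sec:cases} shows that reversible reaction networks and the WNT
pathway give open systems. It also gives open systems with $n+1$ solutions
whose mixed volume is at least $2^n$ after every linear change of the equations.

We do not prove a bound polynomial in $\ell(F)$ for all vertical systems. This
and other open questions are stated in Section~\ref{sec:conclusion}.

\section{Background}\label{sec:background}

\begin{convention}
We use the following notation throughout.
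\begin{enumerate}
\item A \emph{vertical system} of $n$ equations in $q$ variables is
\[
F=(f_1,\dots,f_n)=\sum_{j=1}^m a_jx^{\alpha_j}c_j,
\qquad c_j\in\QQ^n,\quad \alpha_j\in\ZZ^q,
\]
with parameters $a_1,\dots,a_m$. The summands are its \emph{terms}. The matrices
with columns $c_j$ and $\alpha_j$ are $C$ and $A$, and we assume that $C$ has
rank $n$.
\item Solutions are taken in the torus. If $q=n$, we call $F$ \emph{square} and
write $\ell(F)$ for its number of solutions at generic parameters.
\item $K$ is the field of complex Puiseux series in $t$. Initial ideals,
tropical varieties and their multiplicities are as in \cite{MS15}. For
$P\in(\CC^*)^m$ and $v\in\QQ^m$, we let $F_Q$ be the specialization of $F$ at
$Q=(t^{v_1}P_1,\dots,t^{v_m}P_m)$.
\item Running times count bit operations. All numbers in the input, including
exponents, are written in binary.
\end{enumerate}
\end{convention}

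\subsection{Vertically parametrized systems}

\begin{lemma}\label{lem:conjugate}
The zero scheme of $F$ over the algebraic closure of $\QQ(a)$ is empty or smooth
of pure dimension $q-n$. Its irreducible components are Galois conjugate over
$\overline\QQ(a)$.
\end{lemma}

\begin{proof}
Since $C$ has rank $n$, the variety of pairs $(a,x)$ with $F=0$ is a vector
bundle over the torus. It is therefore smooth and irreducible over
$\overline\QQ$, of dimension $m+q-n$. Its generic fibre over the parameter space
is a localization, so it is empty or regular and irreducible of dimension
$q-n$. In characteristic zero, this gives both claims.
\end{proof}

\begin{remark}\label{rem:terms}
Nonsingular solutions persist under small perturbations. Hence adding a term
with a new parameter to a square system cannot lower its generic root count.
Put
\[
V_\beta=\Span\{c_j\mid\alpha_j=\beta\}.
\]
If $c\in V_\beta$, then adding the term $bx^\beta c$ changes neither the set of
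specializations of $F$ nor $\ell(F)$.
\end{remark}

\subsection{Tropical geometry}
Let $L=\ker C$, and consider the matroid of the coordinate functions
$y_1,\dots,y_m$ on $L$. It has rank $m-n$. If it has a loop, then $\Trop(L)$ is
empty. Otherwise $\Trop(L)$ is the Bergman fan \cite[Section 4.2]{MS15}. It has
one cone for each chain of flats
$\emptyset=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_d=[m]$. This cone consists
of the vectors that are constant on each \emph{block} $E_i\setminus E_{i-1}$,
with values weakly decreasing in $i$. Cones with $d=m-n$ are maximal, and we
call those with $d=m-n-1$ \emph{walls}.

The chain of a wall has one step of rank two, so a wall lies in at most $m$
maximal cones. Whether $y\in\Trop(L)$, and in which cone, depends only on the
\emph{order type} of $y$, that is, on the signs of all $y_j-y_{j'}$. Rank
computations decide this, and list the maximal cones around a wall, in time
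$\poly$.

\begin{definition}
For $v\in\QQ^m$, put $y(w)=v+A^\top w$ and
\[
T_v(F)=\{w\in\RR^q\mid y(w)\in\Trop(L)\}.
\]
A cone $\tau$ of $\Trop(L)$ is \emph{transverse} if
$\Span\tau+\im A^\top=\RR^m$. We call $v$ \emph{generic} for $F$ if every cone
that meets $v+\im A^\top$ is transverse.
\end{definition}

Let $\sigma$ be a maximal cone, and choose an element $j'$ in each block
$E_i\setminus E_{i-1}$. For every other element $j$ of that block there is a
relation on $L$ of the form
\[
y_j-\gamma y_{j'}-\sum_{l\in E_{i-1}}\gamma_ly_l=0,\qquad\gamma\neq0.
\]
These $n$ relations are a basis of the row space of $C$. Substituting
$Q_lx^{\alpha_l}$ for each $y_l$ gives generators
$g_{\sigma,1},\dots,g_{\sigma,n}$ of $\langle F_Q\rangle$. If $y(w)$ lies in the
relative interior of $\sigma$ and $\sigma$ is transverse, their initial forms at
$w$ are the binomials
\begin{equation}\label{eq:binomials}
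P_jx^{\alpha_j}-\gamma P_{j'}x^{\alpha_{j'}}.
\end{equation}
Transversality says exactly that the $n$ \emph{directions}
$\alpha_j-\alpha_{j'}$ are linearly independent.

\begin{lemma}\label{lem:hensel}
Let $g_1,\dots,g_n\in K[x^\pm]$ and $w\in\QQ^q$. If the $\initial_w(g_i)$ are
binomials with linearly independent directions, then they generate
$\initial_w\langle g_1,\dots,g_n\rangle$, and
$w\in\Trop\langle g_1,\dots,g_n\rangle$.
\end{lemma}

\begin{proof}
After substituting $t^wx$ for $x$ and rescaling, the $g_i$ have coefficients in
the valuation ring and reduce to the binomials. The binomials have a common
zero, and their Jacobian has rank $n$ at every common zero. The scheme defined
by the $g_i$ is thus smooth, and hence flat, along its special fibre. So the
special fibre is the zero scheme of the initial ideal.
\end{proof}

The square case of the next statement is in \cite[Section 4]{HHR24}.

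\begin{proposition}\label{prop:structure}
Let $q\in\{n,n+1\}$ and let $v$ be generic for $F$. Then
$\Trop\langle F_Q\rangle=T_v(F)$ for all $P\in(\CC^*)^m$.
\begin{enumerate}
\item If $q=n$, then $T_v(F)$ is finite. For each of its points, $y(w)$ is in the
relative interior of a maximal cone, and \eqref{eq:binomials} generates
$\initial_w\langle F_Q\rangle$.
\item If $q=n+1$, then $T_v(F)$ is a graph. Its edges are the nonempty sets
$\{w\mid y(w)\in\sigma\}$ with $\sigma$ maximal. Its vertices map to the relative
interiors of walls, and every maximal cone around such a wall gives an edge at
that vertex. The multiplicity of an edge is the greatest common divisor of the
maximal minors of its matrix of directions.
\end{enumerate}
\end{proposition}

\begin{proof}
For a solution $x$ of $F_Q$, the vector $(Q_jx^{\alpha_j})_j$ lies in $L$. This
gives the inclusion ``$\subseteq$''. The preimage of a transverse cone of
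codimension $c$ in $\Trop(L)$ has dimension at most $q-n-c$. So only maximal
cones are met if $q=n$, and only maximal cones and walls if $q=n+1$. If $y(w)$
is on a transverse wall, a small change of $w$ moves it into the relative
interior of any adjacent maximal cone. Hence Lemma~\ref{lem:hensel} applies to
the $g_{\sigma,i}$ on a dense subset of $T_v(F)$. This proves ``$\supseteq$''
and identifies the initial ideals and multiplicities.
\end{proof}

\begin{remark}\label{rem:homotopies}
The weighted set $T_v(F)$ does not depend on $P$. In proofs we therefore take
the $P_j$ algebraically independent over $\QQ$. Then so are the $Q_j$, and
Lemma~\ref{lem:conjugate} applies to $F_Q$.

In particular, if $F$ is square, the multiplicities of $T_v(F)$ add up to
$\ell(F)$. A point $w\in T_v(F)$ determines in time $\poly$ its cone $\sigma$
and the homotopy
\[
H^{(w)}=\bigl(t^{-\trop(g_{\sigma,i})(w)}\,g_{\sigma,i}(t^wx)\bigr)_{i\in[n]},
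\]
whose start system \eqref{eq:binomials} is binomial and nonsingular. These are
the generically optimal homotopies of \cite{HHR24}. \emph{To construct them, it
thus suffices to compute $T_v(F)$.}
\end{remark}

Our algorithms use many auxiliary systems with the same exponents, so we need a
stronger form of genericity. Let $H=m!\,\max(1,\max_{i,j}|A_{ij}|)^m$, and let
$\mathcal N$ be the set of nonzero $\nu\in\ZZ^m$ with $\|\nu\|_\infty\le H$. We
call $v$ \emph{very generic} if $\nu\cdot v\ne0$ for all $\nu\in\mathcal N$.

\begin{lemma}\label{lem:perturb}
A very generic vector is generic for every vertical system whose exponent matrix
is $A$, or $A$ with an additional $0/1$ row. For every $v\in\QQ^m$, one can
compute in time $\poly$ a very generic $\tilde v$ such that $\nu\cdot\tilde v$
has the sign of $\nu\cdot v$ whenever $\nu\in\mathcal N$ and $\nu\cdot v\neq0$.
If $F$ is square and $v$ is generic for $F$, then $T_v(F)$ and $T_{\tilde v}(F)$
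come from the same maximal cones.
\end{lemma}

\begin{proof}
The cone $\tau+\im A^\top$ is spanned by rows of $\pm A$ and vectors with
entries in $\{0,\pm1\}$, also after a $0/1$ row is added to $A$. By Cramer's
rule, it is defined by inequalities with normals in $\mathcal N$. If $\tau$ is
not transverse, it lies in a hyperplane with such a normal. This proves the
first claim.

For the second, let $\eta=1/(2H+1)$, let $d$ be a common denominator of $v$, and
put $\tilde v=v+d^{-1}(\eta,\eta^2,\dots,\eta^m)$. The claim follows because
$0<|\sum_j\nu_j\eta^j|\le1/2$ for $\nu\in\mathcal N$.

Finally, if $v$ is generic and $\sigma$ is maximal, then $v$ lies either outside
$\sigma+\im A^\top$ or in its interior. Both properties pass to $\tilde v$.
\end{proof}

\section{Tropical curves}\label{sec:curves}

In this section, we bound the cost of walking along the curve obtained by
freeing one parameter.

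A \emph{tropical curve} is a balanced weighted rational polyhedral complex
$T\subseteq\RR^q$ of pure dimension one. For $u\in\ZZ^q$, let $\deg_T(u)$ be the
sum of $\mu\max(u\cdot\rho,0)$ over the unbounded ends of $T$, where $\mu$ is the
multiplicity and $\rho$ the primitive outgoing direction. We use three standard
facts.
\begin{itemize}
\item If $X$ is a reduced curve in the torus, then $\deg_{\Trop(X)}(u)$ is the
\emph{degree of $x^u$ on $X$}, that is, the number of points where $x^u$ takes a
given generic value \cite{ST08}.
\item The tropicalization of an irreducible curve is connected \cite{CP12}.
\item The pushforward of a tropical curve under an integer linear map is a
tropical curve or empty. A plane tropical curve is dual to a subdivision of a
lattice polygon, whose two coordinate widths are the degrees of the two
coordinates \cite[Chapter 3]{MS15}.
\end{itemize}

\begin{lemma}\label{lem:lines}
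A tropical curve $T\subseteq\RR^q$ on which all coordinates have degree at most
$d$ is contained in a union of $3q^2d^2$ lines.
\end{lemma}

\begin{proof}
Call $\xi\in T$ a node if $T$ is not a line near $\xi$. A connected component
without nodes is a line, on which some coordinate has positive degree. There are
at most $qd$ of these. The rest of $T$ is covered by the lines spanned by the
rays at the nodes, so it remains to count those rays.

Fix $i<l$ and project to the coordinates $i,l$. The weighted rays at a node
$\xi$ sum to zero. Their projections, rotated by a right angle, are therefore
the edge vectors of a possibly degenerate lattice polygon $\Pi^{il}_\xi$. The
cell dual to a point of the projected curve is the Minkowski sum of the
$\Pi^{il}_\xi$ for the nodes above that point, and of some segments. Area is
superadditive under Minkowski sums, and the whole dual polygon fits in a square
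of side $d$. With area normalized so that a unimodular triangle has area one,
we get
\[
\sum_\xi\operatorname{area}(\Pi^{il}_\xi)\le2d^2.
\]

Every ray at a node $\xi$ is nonparallel to some other ray at $\xi$. So for some
$i<l$ it contributes to the lattice perimeter of a two-dimensional
$\Pi^{il}_\xi$. By Pick's formula, this perimeter is at most three times the
area. The total number of rays is thus at most $3\binom q2\cdot2d^2$, and
$3q(q-1)d^2+qd\le3q^2d^2$.
\end{proof}

\begin{definition}\label{def:free}
Let $F$ be square with $\ell(F)>0$, and let $c_j\ne0$. We write $F^{(j)}$ for
the vertical system in the variables $(x,s)$ obtained by replacing $a_j$ with
$a_js$, and $X^{(j)}$ for its solution curve at algebraically independent
parameters.
\end{definition}

The function $s$ has degree $\ell(F)$ on $X^{(j)}$. It is determined by $x$, so
$X^{(j)}$ is identified with an open subset of the curve defined by $F$ modulo
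$c_j$. These $n-1$ equations do not involve $a_j$. On the tropical side,
\begin{equation}\label{eq:slice}
T_v(F^{(j)})=\{(w,\lambda)\mid w\in T_{v+\lambda e_j}(F)\}.
\end{equation}

\begin{proposition}\label{prop:walk}
Let $v$ be generic for $F^{(j)}$, and let $T=T_v(F^{(j)})$.
\begin{enumerate}
\item For each connected component $T'$ of $T$, there is a number $\theta>0$
with $\deg_{T'}(u)=\theta\deg_T(u)$ for all $u$. In particular, the last
coordinate maps $T'$ onto $\RR$.
\item Starting from a cone that it meets, one can list the edges of $T'$ with
their multiplicities in time $\poly$ per edge.
\item Let $u_1,\dots,u_p\in\ZZ^n$ be linearly independent. If $s$ and all
$x^{u_i}$ have degree at most $d$ on $X^{(j)}$, then $T$ has at most
$3(n+1)^2m^{2(n-p+1)}d^2$ edges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The irreducible components of $X^{(j)}$ have connected tropicalizations, so
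$T'$ is the tropicalization of a union of them. They are conjugate by
Lemma~\ref{lem:conjugate}, so a monomial has the same degree on all of them. We
take for $\theta$ the fraction of components that belong to $T'$. The last
coordinate then has positive degree on $T'$, and by balancing it is unbounded in
both directions.

(2) This is a graph search based on Proposition~\ref{prop:structure}(2). An edge
is stored as its chain of flats. Its endpoints, its multiplicity and its at most
$2m$ neighbours are found by linear algebra.

(3) Let $\pi(w,\lambda)=(u_1\cdot w,\dots,u_p\cdot w,\lambda)$. By (1), $\pi$
contracts no connected component of $T$, so $\pi(T)$ is the support of the
pushforward of $T$. By Lemma~\ref{lem:lines}, it lies in a union of
$3(p+1)^2d^2$ lines. Each edge of $T$ lies in the preimage of one of these
lines, an affine space of dimension $n-p+1$. On such a space the $\binom m2$
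affine functions $y_l-y_{l'}$ have at most
$(2\binom m2+1)^{n-p+1}\le m^{2(n-p+1)}$ sign patterns. Different edges have
different sign patterns at their interior points.
\end{proof}

\section{Open systems}\label{sec:open}

In this section, we compute $T_v(F)$ by starting from binomials and restoring
the equations of $F$ one at a time.

\begin{definition}\label{def:frame}
Let $F$ be square. A \emph{frame} $\cB$ of size $p$ consists of linearly
independent vectors $\kappa_1,\dots,\kappa_p\in\QQ^n$ and exponents
$\beta_i,\beta_i'\in\ZZ^n$ such that the square system
\begin{equation}\label{eq:frozen}
b_ix^{\beta_i}+b_i'x^{\beta_i'}=0\quad(i\in[p]),\qquad
F\equiv0\bmod\Span(\kappa_1,\dots,\kappa_p)
\end{equation}
has positive generic root count. Here $b_i,b_i'$ are new parameters. We put
\[
F^\cB=F+\sum_{i=1}^p\bigl(b_ix^{\beta_i}+b_i'x^{\beta_i'}\bigr)\kappa_i.
\]
The frame is \emph{internal} if $\kappa_i\in V_{\beta_i}\cap V_{\beta_i'}$ for
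all $i$. We call $F$ \emph{open} if it has an internal frame of size $n$.
\end{definition}

The condition on \eqref{eq:frozen} implies that the vectors
$u_i=\beta_i'-\beta_i$ are linearly independent. For $p=n$ it says nothing more.
By Remark~\ref{rem:terms}, an internal frame satisfies $\ell(F^\cB)=\ell(F)$. The
word ``open'' comes from reaction networks, where inflow and outflow of every
species provide an internal frame of size $n$.

\begin{theorem}\label{thm:main}
Given a square vertical system $F$, a frame $\cB$ of size $p$, and a vector $v$
that is generic for $F$, one can compute $T_v(F)$ deterministically in time
\[
\poly\cdot(3m)^{2(n-p)}\cdot\ell(F^\cB)^2.
\]
\end{theorem}

\begin{corollary}\label{cor:open}
One can decide in time $\poly$ whether $F$ is open. If it is, one can compute
$\ell(F)$ and generically optimal homotopies with nonsingular binomial start
systems deterministically in time $\poly\cdot\ell(F)^2$.
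\end{corollary}

\begin{proof}
For any two distinct exponents $\beta,\beta'$ of $F$, list the triples
$(\kappa,\beta,\beta')$ with $\kappa$ in a fixed basis of
$V_\beta\cap V_{\beta'}$. The determinant is multilinear, so $F$ is open if and
only if some $n$ listed triples have independent vectors $\kappa$ and
independent differences $\beta'-\beta$. Matroid intersection \cite{Edm70} finds
such triples in time $\poly$ when they exist. Take $v$ from
Lemma~\ref{lem:perturb}, and apply Theorem~\ref{thm:main} and
Remark~\ref{rem:homotopies}.
\end{proof}

The rest of the section proves Theorem~\ref{thm:main}. After a linear change of
the equations, we may assume that $\kappa_i=e_i$. For $I\subseteq[p]$, let $F_I$
be the system whose $i$-th equation is
\[
\begin{cases}
f_i+b_ix^{\beta_i}+b_i'x^{\beta_i'}&\text{if }i\in I,\\
b_ix^{\beta_i}+b_i'x^{\beta_i'}&\text{if }i\in[p]\setminus I,\\
f_i&\text{if }i>p.
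\end{cases}
\]
These are vertical systems with the same $m+2p\le3m$ exponents. The system
$F_\emptyset$ is \eqref{eq:frozen}, and $F_{[p]}=F^\cB$. Write
\[
\ell_I=\ell(F_I),\qquad z_i=x^{u_i},\qquad h_i=f_i/x^{\beta_i}.
\]

For $i\in I$, let $G_{I,i}$ be obtained from $F_I$ by freeing $b_i$ as in
Definition~\ref{def:free}, and let $X_{I,i}$ be its solution curve. Let
$\Gamma_{I,i}$ be the curve defined by $F_I$ without its $i$-th equation. Since
$b_i'$ does not occur in the equations of $\Gamma_{I,i}$, the function
\begin{equation}\label{eq:s}
s=-(h_i+b_i'z_i)/b_i
\end{equation}
vanishes identically on none of its components. Thus $X_{I,i}$ is dense in
$\Gamma_{I,i}$.

\subsection{A curve of small degree}
For a badly chosen $i$, the degree of $X_{I,i}$ is not bounded in terms of
$\ell_I$. For example, the system
$(b_1+b_1'x_1,\ ax_1^N+b_2+b_2'x_2)$ has one solution, but $x_2$ has degree $N$
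on the curve obtained by freeing $b_1$. We show that a good choice always
exists.

\begin{proposition}\label{prop:small}
The following hold.
\begin{enumerate}
\item If $I\subseteq J\subseteq[p]$, then $0<\ell_I\le\ell_J$.
\item Every nonempty $I\subseteq[p]$ contains an $i$ such that $z_1,\dots,z_p$
all have degree at most $2\ell_I$ on $X_{I,i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the $a_j$ to be algebraically independent complex numbers, and let $Y$ be
the zero set of $f_{p+1},\dots,f_n$. It is nonempty because $\ell_\emptyset>0$.
By Lemma~\ref{lem:conjugate}, it is a disjoint union of conjugate smooth
varieties of dimension $p$. Let $N$ be their number and $Y_0$ one of them. Let
$\overline Y$ be the closure in $\PP^n\times(\PP^1\times\PP^2)^p$ of the graph
over $Y_0$ of the maps
\[
(1:z_i)\quad\text{and}\quad(1:z_i:h_i),\qquad i\in[p].
\]
Let $Z_i$ and $M_i$ be the pullbacks to $\overline Y$ of the hyperplane classes
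under these maps. They are nef. By Kleiman's transversality theorem, a product
of $p$ of these classes counts the common zeros on $Y_0$ of generic members of
the corresponding linear systems, and these zeros are nonsingular. The functions
$z_i$ and $h_i$ are defined over $\QQ(a)$, so all components of $Y$ give the same
count. For $i\in I$, put
\[
\gamma_i=\prod_{l\in I\setminus\{i\}}M_l\prod_{l\in[p]\setminus I}Z_l.
\]
Then $\ell_I=N\,M_i\gamma_i$ and $\ell_{I\setminus\{i\}}=N\,Z_i\gamma_i$, and
$z_l$ has degree $N\,Z_l\gamma_i$ on $X_{I,i}$.

Nonsingular zeros persist when a small multiple of $h_l$ is added to a linear
combination of $1$ and $z_l$. Hence
\begin{equation}\label{eq:monotone}
Z_l\gamma_i\le M_l\gamma_i.
\end{equation}
The case $l=i$ gives $\ell_{I\setminus\{i\}}\le\ell_I$, which proves (1).

For (2), put $Z=\sum_{l\in I}Z_l$ and choose $i\in I$ with $Z\gamma_i$ minimal.
By (1), we have $Z\gamma_l\ge Z_l\gamma_l>0$ for all $l\in I$. If $l\notin I$,
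then $z_l$ is constant on $X_{I,i}$. By \eqref{eq:monotone}, it therefore
suffices to prove
\begin{equation}\label{eq:goal}
M_l\gamma_i\le2M_i\gamma_i\qquad\text{for }l\in I\setminus\{i\}.
\end{equation}

Fix such an $l$. For divisor classes $U,V$, let $\langle U,V\rangle$ be the
product of $U$, $V$, and the $p-2$ factors of $\gamma_i$ other than $M_l$. Then
$\langle U,M_l\rangle=U\gamma_i$ and $\langle U,M_i\rangle=U\gamma_l$. The
Khovanskii--Teissier inequality \cite[Section 1.6]{Laz04} states that, on an
irreducible projective variety, such a product with fixed nef classes satisfies
\[
\langle U,V\rangle^2\ge\langle U,U\rangle\langle V,V\rangle
\qquad\text{for all nef }U,V.
\]
Apply it to $U=M_l$ and $V=\xi M_i+\zeta Z$, where $\xi=Z\gamma_i>0$ and
$\zeta=M_i\gamma_i>0$. We have
\[
\langle U,V\rangle=2\xi\zeta,\qquad
\langle U,U\rangle=M_l\gamma_i,\qquad
\langle V,V\rangle\ge2\xi\zeta\,(Z\gamma_l)\ge2\xi^2\zeta,
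\]
where the last step uses the choice of $i$. Thus
$4\xi^2\zeta^2\ge2\xi^2\zeta\,(M_l\gamma_i)$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Computing the tropical data}
Proposition~\ref{prop:small} tells us which equation to restore \emph{last}. The
order must therefore be chosen from the top down, while the systems are solved
from the bottom up. We use two passes. In the first, the binomials dominate, so
one point of each curve is known, and one connected component suffices to
certify a good choice. In the second, we traverse the chosen curves completely.

Let $\tilde v\in\QQ^{m+2p}$ be the perturbation of $(v,0)$ from
Lemma~\ref{lem:perturb}, applied to the exponents of $F^\cB$. When we use it for
$F$, we mean its first $m$ coordinates. Each point $w$ of $T_{\tilde v}(F)$ or
$T_{\tilde v}(F_\emptyset)$ solves a nonsingular linear system made of equations
$y_j(w)=y_{j'}(w)$. Cramer's rule gives a number $R$, computable in time
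$\poly$, that bounds all $m+2p$ numbers $|y_j(w)|$ at all these points. Choose an
integer $\Omega>\max(2R,H\|\tilde v\|_1)$ of polynomial length, and put
\[
v^\pm=\tilde v\pm\Omega\,\mathbf 1_b,
\]
where $\mathbf 1_b$ is the indicator vector of the $2p$ new terms. Both vectors
are very generic. Indeed, for $\nu\in\mathcal N$, either
$\nu\cdot\mathbf 1_b=0$ or $\Omega|\nu\cdot\mathbf 1_b|>|\nu\cdot\tilde v|$.

\begin{lemma}\label{lem:seeds}
We have $T_{v^+}(F_\emptyset)=T_{\tilde v}(F_\emptyset)\subseteq T_{v^-}(F_I)$
for every $I$, and $T_{\tilde v}(F)\subseteq T_{v^+}(F^\cB)$.
\end{lemma}

\begin{proof}
Passing from $\tilde v$ to $v^\pm$ only rescales the binomials of $F_\emptyset$,
which gives the equality. Let $w\in T_{\tilde v}(F_\emptyset)$. The coefficient
matrix of $F_\emptyset$ is block diagonal. So the generators $g_{\sigma,i}$ at
$w$ can be taken to be the $p$ binomials and $n-p$ combinations of
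$f_{p+1},\dots,f_n$. For $v^-$, the new terms have weight at most
$R-\Omega<-R$ at $w$. Adding $f_i$ to the $i$-th binomial therefore leaves its
initial form unchanged, and Lemma~\ref{lem:hensel} gives $w\in T_{v^-}(F_I)$.

Now let $w\in T_{\tilde v}(F)$. For $v^+$, the new terms have weight at least
$\Omega-R>R$ at $w$. The combinations of equations that give the $g_{\sigma,i}$
for $F$ thus have the same initial forms for $F^\cB$, and
Lemma~\ref{lem:hensel} applies again.
\end{proof}

\begin{algorithm}[Tropical data from a frame]\label{alg:main}\

\noindent\textbf{Input:} $F$, $\cB$ and $v$ as in Theorem~\ref{thm:main}.

\noindent\textbf{Output:} $T_v(F)$.
\begin{enumerate}
\item Compute $T_{\tilde v}(F_\emptyset)$ and choose a point $w_0$ in it.
\item Put $I_p=[p]$. For $k=p,\dots,1$, traverse the connected components of
$(w_0,0)$ in the curves $T_{v^-}(G_{I_k,i})$, $i\in I_k$, taking one edge from
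each in turn. Stop as soon as a component $T'$ is complete and satisfies
\[
\deg_{T'}(u_l,0)\le2\deg_{T'}(0,1)\qquad\text{for all }l\in[p].
\]
Call its index $i_k$, and put $I_{k-1}=I_k\setminus\{i_k\}$.
\item For $k=1,\dots,p$, let $T=T_{v^+}(G_{I_k,i_k})$, and let $j$ be the index
of the freed term. For each $w\in T_{v^+}(F_{I_{k-1}})$ and each $j'\ne j$,
solve $y_j(w,\lambda)=y_{j'}(w,\lambda)$ for $\lambda$ and test whether
$(w,\lambda)\in T$. Traverse each connected component of $T$ found in this way
once. Record the points with $\lambda=0$ as $T_{v^+}(F_{I_k})$.
\item Keep the points of $T_{v^+}(F^\cB)$ that lie in $T_{\tilde v}(F)$. For each
of them, return the point of $T_v(F)$ that belongs to the same maximal cone.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness and of Theorem~\ref{thm:main}]
Put $\ell=\ell(F^\cB)$. By Proposition~\ref{prop:small}(1), all $\ell_I$ lie
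between $1$ and $\ell$. Call $i\in I$ \emph{good} if it satisfies the conclusion
of Proposition~\ref{prop:small}(2). If $i$ is good, then by
Proposition~\ref{prop:walk}(3) the curves $T_{v^\pm}(G_{I,i})$ have at most
\[
E=12(n+1)^2(3m)^{2(n-p+1)}\ell^2
\]
edges.

\emph{Step 1.} The binomials confine $T_{\tilde v}(F_\emptyset)$ to an affine
space of dimension $n-p$. The set is finite, and membership in it depends only on
the order type of $y(w)$. Its points are therefore vertices of the arrangement
of hyperplanes $y_j=y_{j'}$ in that space. We list the at most $(3m)^{2(n-p)}$
candidates and test each one. The result is nonempty since $\ell_\emptyset>0$.

\emph{Step 2.} By Lemma~\ref{lem:seeds} and \eqref{eq:slice}, the point
$(w_0,0)$ lies on all the curves considered. The function $s$ has degree
$\ell_{I_k}$ on each $X_{I_k,i}$. By Proposition~\ref{prop:walk}(1), a completed
component passes the test if and only if its index is good. A good index exists
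by Proposition~\ref{prop:small}(2), and its traversal ends after at most $E$
edges. Each round thus visits at most $pE$ edges and selects a good index.

\emph{Step 3.} Write $I=I_k$ and $i=i_k$. We must show that all connected
components of $T$ are found. Since $\ell_{I\setminus\{i\}}>0$, the system
$F_{I\setminus\{i\}}$ has a solution $x$. It lies on $\Gamma_{I,i}$ and has
$z_i=-b_i/b_i'$, so \eqref{eq:s} gives $s=1-h_i(x)/b_i$. This is nonzero, because
$h_i(x)$ is algebraic over the field generated by $b_i/b_i'$ and the parameters
other than $b_i,b_i'$, whereas $b_i$ is not. Hence $(x,s)\in X_{I,i}$. By
Lemma~\ref{lem:conjugate}, the conjugates of this point meet every irreducible
component of $X_{I,i}$. Therefore every connected component of $T$ contains a
point $(w,\lambda)$ with $w\in T_{v^+}(F_{I\setminus\{i\}})$.

Decrease $\lambda$ for as long as $(w,\lambda)$ stays in $T$. This must stop,
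since for $\lambda\ll0$ the freed term is the only term of least weight in the
$i$-th equation. At the last value of $\lambda$ we have $y_j=y_{j'}$ for some
$j'\ne j$, as otherwise the order type would be locally constant. So Step~3
tests a point of this component. By \eqref{eq:slice} and induction on $k$, it
computes $T_{v^+}(F_{I_k})$ correctly. Each round tests at most $3m\ell$ points
and visits at most $E$ edges.

\emph{Step 4.} This is correct by Lemmas~\ref{lem:seeds} and~\ref{lem:perturb},
and it handles at most $\ell$ points.

Each edge and each test costs $\poly$, so the total time is $\poly\cdot E$.
\end{proof}

\section{Arbitrary vertical systems}\label{sec:arbitrary}

Without a frame, we do not know how to find a single curve of small degree. In
this section, we use all the curves $X^{(j)}$ instead. Their degrees are
controlled by
\[
\ell^+(F)=\max_{j\in[m],\,l\in[n]}\ell\bigl(F+b\,x_lx^{\alpha_j}c_j\bigr),
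\]
where $b$ is a new parameter. We may assume that all $c_j$ are nonzero.

\begin{theorem}\label{thm:arbitrary}
There is a randomized algorithm that, given a square vertical system $F$ with
$\ell(F)>0$ and a vector $v$ generic for $F$, computes $T_v(F)$ in expected time
$\poly\cdot\ell^+(F)^2$. Its output is always correct.
\end{theorem}

We need a starting point, and the fact that the curves connect all solutions.

\begin{lemma}\label{lem:cone}
If $\ell(F)>0$, a transverse maximal cone can be found in expected time $\poly$.
\end{lemma}

\begin{proof}
Let $\tau$ be a cone of $\Trop(L)$, and let $L_\tau=\ker C_\tau$ be the initial
linear space of $L$ at a relative interior point of $\tau$. The matrix $C_\tau$
is found by Gaussian elimination. The set $\Trop(L_\tau)$ is the union of the
$\sigma+\Span\tau$ over the maximal cones $\sigma\supseteq\tau$
\cite[Section 3.3]{MS15}. Hence one of these $\sigma$ is transverse if and only
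if $\Trop(L_\tau)+\im A^\top$ has nonempty interior. By
Proposition~\ref{prop:structure}, this means that the vertical system with
matrices $C_\tau$ and $A$ has positive generic root count. By
\cite[Theorem 3.7]{FHP25}, this holds if and only if the polynomial
$\det(C_\tau\diag(y)A^\top)$ is not identically zero on $L_\tau$. In that case, a
combination of a basis of $L_\tau$ with random coefficients in $[2n]$ gives a
nonzero value with probability at least $1/2$.

We build a chain of flats one rank at a time, keeping its cone inside a
transverse maximal cone. This holds at the start since $\ell(F)>0$. At each
step, we repeat the test on the at most $m$ flats covering the last one until a
nonzero value certifies one of them.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $S$ be a nonempty set of solutions of $F$ over the algebraic closure of
$\QQ(a)$. Suppose that $x'\in S$ whenever $x\in S$ and the points $(x,1)$ and
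$(x',1)$ lie on a common irreducible component of some $X^{(j)}$. Then $S$
contains all solutions.
\end{lemma}

\begin{proof}
Let $k_j$ be the algebraic closure of $\QQ(a_l\mid l\ne j)$. The components of
the curve defined by $F$ modulo $c_j$ are defined over $k_j$. An automorphism
over $k_j(a_j)$ preserves each of them and permutes the solutions of $F$, so it
preserves $S$.

Let $k$ be the fixed field of the stabilizer of $S$ in the absolute Galois group
of $\overline\QQ(a)$. It is a finite extension of $\overline\QQ(a)$, and
$k\subseteq k_j(a_j)$ for all $j$. The $j$-th inclusion shows that $k$ is
unramified over $U\times\mathbb A^1$, where $\mathbb A^1$ is the $a_j$-axis and
$U\subseteq\mathbb A^{m-1}$ is open and dense. So $k$ is unramified along every
prime divisor of $\mathbb A^m$ whose equation involves $a_j$. As $j$ is
arbitrary, it is unramified in codimension one. By purity of the branch locus
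and simple connectedness of affine space in characteristic zero, we get
$k=\overline\QQ(a)$. Thus $S$ is Galois stable, and Lemma~\ref{lem:conjugate}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Suppose that $x_l$ has positive degree on $X^{(j)}$. Then
$(c_j,\alpha_j,\alpha_j+e_l)$ is a frame of size one, and the degree is at most
the root count of its system \eqref{eq:frozen}. By
Proposition~\ref{prop:small}(1) and Remark~\ref{rem:terms}, this is at most
$\ell^+(F)$. The degree of $s$ is $\ell(F)\le\ell^+(F)$. So by
Proposition~\ref{prop:walk}(3) with $p=n$, the tropical curve of $F^{(j)}$ has at
most $3(n+1)^2m^2\ell^+(F)^2$ edges at every very generic vector.

Let $\sigma$ be the cone from Lemma~\ref{lem:cone}. Applying
Lemma~\ref{lem:perturb} to a point in its relative interior gives a very generic
$v'\in\sigma+\im A^\top$. Let $\tilde v$ be the perturbation of $v$. Rescale
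$v'$ so that its entries are multiples of an integer greater than
$H\|\tilde v\|_1$. Then all vectors
\[
v^j=(\tilde v_1,\dots,\tilde v_j,v'_{j+1},\dots,v'_m),\qquad0\le j\le m,
\]
are very generic.

The cone $\sigma$ gives one point of $T_{v'}(F)$. For every known point $w$ and
every $j$, traverse the component of $(w,0)$ in $T_{v'}(F^{(j)})$, unless this
has been done already, and record its points with $\lambda=0$. When no new point
appears, the solutions of $F$ whose valuations have been recorded satisfy the
hypothesis of Lemma~\ref{lem:connect}, because irreducible curves have connected
tropicalizations. So we have found all of $T_{v'}(F)$.

Next, for $j=1,\dots,m$, traverse $T_{v^{j-1}}(F^{(j)})$ starting from the points
of $T_{v^{j-1}}(F)$. By Proposition~\ref{prop:walk}(1), this reaches every
component. By \eqref{eq:slice}, the slice at $\lambda=\tilde v_j-v_j'$ is
$T_{v^j}(F)$. We end with $T_{\tilde v}(F)$, which gives $T_v(F)$ by
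Lemma~\ref{lem:perturb}. In total, $2m$ curves are traversed once each.
\end{proof}

\section{Case studies}\label{sec:cases}

\subsection{Steady states of reversible reaction networks}
Consider a mass action network with $n$ species, reactions
$\alpha_j\to\alpha_j'$, and rate constants $k_j$. Let $S\subseteq\QQ^n$ be the
span of the reaction vectors $\alpha_j'-\alpha_j$. Let $W$ be a matrix of full
row rank with kernel $S$ and columns $W_l$. The steady states with total amounts
$c$ are the solutions of
\[
\sum_jk_jx^{\alpha_j}(\alpha_j'-\alpha_j)=0,\qquad Wx=c.
\]
Substituting $a_lx_l$ for $x_l$ and renaming the rate constants gives the
vertical system
\begin{equation}\label{eq:crn}
\sum_jk_jx^{\alpha_j}(\alpha_j'-\alpha_j,\,0)+\sum_la_lx_l\,(0,W_l)
-\sum_ic_i\,(0,e_i),
\end{equation}
with values in $S\oplus\QQ^{n-\dim S}$ and parameters $k,a,c$. It has the same
generic number $\ell$ of solutions in $(\CC^*)^n$; see also \cite{FHHRST26}.

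\begin{corollary}\label{cor:crn}
If the vectors of the reversible reactions span $S$, then \eqref{eq:crn} is
open. In particular, for every reversible network, $\ell$ and generically optimal
homotopies can be computed in time $\poly\cdot\ell^2$.
\end{corollary}

\begin{proof}
A reversible reaction $\beta\rightleftharpoons\beta'$ gives the vector
$(\beta'-\beta,0)\in V_\beta\cap V_{\beta'}$, with direction $\beta'-\beta$.
Choose such reactions whose vectors are a basis of $S$. A species $l$ gives the
vector $(0,W_l)\in V_0\cap V_{e_l}$, with direction $e_l$. Choose species whose
columns $W_l$ are a basis. Their directions span a complement of $S=\ker W$, so
we obtain an internal frame of size $n$.
\end{proof}

\subsection{The WNT pathway}
The network in \cite[Section 6.1]{HHR24} has $19$ species and $\dim S=14$. It is
not reversible, and its matroid is reported there not to be transversal. We show
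that it is nevertheless open. Its twelve reversible reactions are
\begin{gather*}
X_1\rightleftharpoons X_2\rightleftharpoons X_3,\qquad
X_5\rightleftharpoons X_7,\qquad
0\rightleftharpoons X_{10}\rightleftharpoons X_{11},\qquad
X_{11}+X_{12}\rightleftharpoons X_{13},\\
X_2+X_4\rightleftharpoons X_{14},\qquad
X_3+X_6\rightleftharpoons X_{15},\qquad
X_5+X_8\rightleftharpoons X_{16},\\
X_7+X_9\rightleftharpoons X_{17},\qquad
X_4+X_{10}\rightleftharpoons X_{18},\qquad
X_6+X_{11}\rightleftharpoons X_{19}.
\end{gather*}
Their vectors are independent, and the quotient of $\QQ^{19}$ by their span has
basis $e_1,e_4,e_5,e_6,e_8,e_9,e_{12}$. The network also contains
\[
X_{14}\to X_2+X_5,\quad X_{16}\to X_4+X_8,\quad
X_{15}\to X_3+X_7,\quad X_{17}\to X_6+X_9.
\]
Subtracting vectors of reactions with the same reactant gives
\[
(e_5-e_4,0)\in V_{e_{14}}\cap V_{e_{16}},\qquad
(e_7-e_6,0)\in V_{e_{15}}\cap V_{e_{17}}.
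\]
These two vectors complete the twelve to a basis of $S$. The species
$1,5,8,9,12$ occur in one conservation law each, all different, so their columns
of $W$ are a basis. In the quotient, the directions of the two new vectors are
\[
e_{14}-e_{16}=e_1+e_4-e_5-e_8,\qquad e_{15}-e_{17}=e_1+e_6-e_5-e_9.
\]
Together with $e_1,e_5,e_8,e_9,e_{12}$, they form a basis of the quotient. This
gives an internal frame of size $19$.

\subsection{Eigenvectors}
The next family separates our bound from the mixed volume. Put $x_0=1$ and
\[
g_i=\sum_{l=0}^na_{il}\frac{x_l}{x_i}\quad(0\le i\le n),\qquad
F=(g_1-g_0,\dots,g_n-g_0).
\]
The solutions are the eigenvectors of a generic matrix, so $\ell(F)=n+1$. The
system is open: take $\kappa_i=e_i$ with the monomials $1/x_i$ and $1$. By
Corollary~\ref{cor:open}, its tropical homotopies are constructed in time
polynomial in $n$.

Now take any basis of the span of the equations. Each basis element is
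$\sum_i\gamma_ig_i$ with $\sum_i\gamma_i=0$. The vector $\gamma$ is a combination
of differences of unit vectors indexed by its support. By multilinearity of the
determinant, we can choose one pair $i,k$ in each support so that the $n$
differences are independent. The Newton polytope of the basis element contains
$\Delta+[-e_i,-e_k]$, where $\Delta$ is the standard simplex and $e_0=0$. The
mixed volume of these $n$ sums expands into $2^n$ positive integers. So a
polyhedral homotopy tracks at least $2^n$ paths for every basis. One can repair
this particular system by making the eigenvalue a variable, but
Algorithm~\ref{alg:main} needs no such reformulation.

\subsection{A system that is not open}\label{sec:skew}
Let $N\ge2$ and $X=(X_0,\dots,X_3)=(1,x_1^N,x_2,x_3)$. Let $\Pi$ be the
skew-symmetric matrix with entries $\Pi_{ik}=a_{ik}$ for $i<k$, except that
$\Pi_{01}=a_{01}+a'x_1$. The equations $X_i(\Pi X)_i=0$, $i=1,2,3$, form a
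vertical system. Its unique solution is given by
\[
a_{01}+a'x_1=\frac{a_{02}a_{13}-a_{03}a_{12}}{a_{23}},\qquad
x_2=-\frac{a_{03}+a_{13}x_1^N}{a_{23}},\qquad
x_3=\frac{a_{02}+a_{12}x_1^N}{a_{23}}.
\]
Its seven monomials are distinct and only two of its coefficient vectors are
parallel, so it is not open. As a function of any one parameter, $x_1$ has
degree one and $x_3$ has degree at least $N$. Hence $x_3$ has degree at least $N$
on every curve $X^{(j)}$, and $\ell^+(F)\ge N$ although $\ell(F)=1$.

\section{Conclusion and outlook}\label{sec:conclusion}

For open vertical systems, the tropical homotopies of \cite{HHR24} can be
constructed in time polynomial in the input size and quadratic in the number of
paths (Section~\ref{sec:open}). For other vertical systems, we pay either for
the equations that a frame does not cover, or for the effect of additional terms
on the root count (Sections~\ref{sec:open} and~\ref{sec:arbitrary}). Three
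questions remain.
\begin{enumerate}
\item Can $T_v(F)$ be computed in time polynomial in $\ell(F)$ and the input size
for \emph{every} vertical system? We have neither a proof nor a counterexample.
Our two theorems do not give this: disjoint copies of the system in
Section~\ref{sec:skew} have $\ell=1$, unbounded $\ell^+$, and no internal frame of
size greater than $n/3$.
\item Can the exponent $2$ be lowered to $1$? It cannot be lowered further,
because $T_v(F)$ may have $\ell(F)$ points. The loss occurs only in
Lemma~\ref{lem:lines}.
\item Our bounds concern the construction of the homotopies. Is there a
comparable bound for tracking their paths numerically?
\end{enumerate}

\end{document}
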